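\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\kclique}{\textsc{$k$-Clique}}
\newcommand{\Z}{\mathbb Z}

\title{Hardness of Approximating $k$-Clique by a Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin, Ren, Sun and Wang that, under the exponential time hypothesis (ETH), graphs with a $k$-clique cannot be told apart from graphs with no $k/2$-clique in time $f(k)\cdot n^{k^{o(1/\log\log k)}}$. The proof excludes even time $f(k)\cdot n^{o(k^{1/4})}$. Its core is an unconditional reduction that turns an $n$-vertex graph $G$ into a graph $G'$ in time $h(k)\cdot n^{O(\sqrt k)}$, so that
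\begin{itemize}
\item a $k$-clique in $G$ yields a clique of size $k^2$ in $G'$;
\item a clique of size at least $\frac56k^2$ in $G'$ yields a $k$-clique in $G$.
\end{itemize}
The reduction encodes the clique by the caching scheme of Maddah-Ali and Niesen, which uses only exclusive-or, and its analysis is a majority vote. Earlier reductions of this strength force the labels of a large clique to agree with a codeword, by low-degree testing or by interpolation. We show that this step can be omitted.
\end{abstract}

\section{Introduction}
This paper concerns the \kclique{} problem, which asks whether an $n$-vertex graph has $k$ pairwise adjacent vertices. Exhaustive search takes time $n^{O(k)}$, and the \emph{exponential time hypothesis} (ETH) excludes time $f(k)\cdot n^{o(k)}$~\cite{CHKX06}. In the approximate version, \emph{$\gamma$-gap} \kclique{}, we are promised that the largest clique has size either at least $k$ or at most $k/\gamma$.

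Tight lower bounds for the gap problem follow from Gap-ETH~\cite{CCK17}. Without a gap in the hypothesis, the reduction has to create one. Lin~\cite{Lin21} was the first to do so, proving $\mathsf{W[1]}$-hardness for constant $\gamma$, and the ratio was later raised to $k^{o(1)}$~\cite{KK22,CFLL25}. For constant $\gamma$, reductions of this kind give an $n^{\Omega(\log k)}$ lower bound under ETH~\cite{LRSW22,CFLL25}. Lin, Ren, Sun and Wang went much further. Their main theorem~\cite[Theorem 1.1]{LRSW23} says that under ETH there are constants $\gamma>1$ and $\lambda>0$ for which $\gamma$-gap \kclique{} has no algorithm with running time $f(k)\cdot n^{k^{\lambda/\log\log k}}$. Heavier PCP machinery has since raised the exponent to $k^{1-o(1)}$~\cite{GLRSW25} and to $k/\mathrm{polylog}\,k$~\cite{BKM25}.

Two recent papers are closest to ours. Chen, Laekhanukit and Zheng~\cite{CLZ26} prove $\mathsf{W[1]}$-hardness for the ratio $k^{1-\varepsilon}$, using polynomial interpolation in place of local testing. A note edited by Laekhanukit~\cite{Lae26} combines their interpolation with a variant of coded caching~\cite{MN14}. It excludes every nontrivial FPT approximation, unless \kclique{} is solvable in time $n^{o(k)}$. With suitable parameters its reduction also implies the theorem of~\cite{LRSW23}, and this is the simplest earlier proof that we know.

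The reductions in~\cite{LRSW23,CLZ26,Lae26} all have two components. One is a code from which any vertex of the encoded clique can be decoded with two queries. The other makes sure that the symbols being decoded come from a single codeword. This suggests a question:
\begin{center}
\textit{Is two-query decoding alone enough to create the gap?}
\end{center}
We show that it is, and obtain a short proof of the following.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-A}
Under ETH, there is no computable $f$ for which $\frac65$-gap \kclique{} can be solved in time $f(k)\cdot n^{o(k^{1/4})}$.
\end{theorem}

Since $k^{\lambda/\log\log k}=o(k^{1/4})$, this contains the main theorem of~\cite{LRSW23}. The usual amplification by dispersers gives larger gaps.

\begin{theorem}[Theorem~\ref{thm:amplified}]\label{thm:intro-B}
Under ETH, the same lower bound holds for every constant gap $\gamma>1$, and $(k/\log^5k)$-gap \kclique{} has no FPT algorithm.
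\end{theorem}

The second statement contains~\cite[Theorem 1.2]{LRSW23}, where the gap is $k/(\log k)^{\lambda\log\log\log k}$.

Subexponential algorithms for 3SAT, which would refute ETH, were announced in October 2026~\cite{Cla26,Ope26}; see~\cite{MIT26}. We make no use of them, and they do not make our results vacuous. The reduction is unconditional and starts from exact \kclique{}, so both theorems need only the assumption that \kclique{} has no $f(k)\cdot n^{o(k)}$-time algorithm.

Our proof relates to the earlier ones as follows.
\begin{itemize}
\item Compared with~\cite{LRSW23}, it needs no intermediate vector CSP, no hashing of vertices, no derivative code and no low-degree test.
\item Compared with~\cite{Lae26}, it drops the entire consistency component: the polynomial names of vertices, the evaluation vectors, the tests on them and the interpolation. It also uses the caching scheme in its original form. The idea of applying coded caching to \kclique{} comes from~\cite{Lae26}, and the exponent $k^{1/4}$ is implicit there. Our contribution is the reduction of Section~\ref{sec:reduction} and its analysis.
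\item Compared with~\cite{CFLL25}, which also avoids local testing, it increases the parameter to $k^2$ instead of $2^{\Theta(k)}$. The argument there is tailored to the Hadamard code.
\end{itemize}

\noindent\textbf{Future work.} Can an equally elementary reduction from exact \kclique{} beat the exponent $k^{1/4}$? By~\cite[Theorem 1.3]{LRSW23}, an exponent $\omega(\sqrt k)$ would yield the parameterized inapproximability hypothesis.

\section{Proof Overview}

\noindent\textbf{The code.} Index the vertices of the desired clique by the cyclic group $\Z_k$, as $z_0,\dots,z_{k-1}$. We encode them by $k$ \emph{row symbols} $a_s$ and $k$ \emph{column symbols} $b_u$, in such a way that $a_s$ and $b_u$ together reveal $z_{s+u}$. Coded caching achieves this with symbols only as long as $\sqrt k$ vertex names.

\medskip\noindent\textbf{Key idea.} The new graph has one part for each cell $(s,u)$ of a $k\times k$ grid, and a vertex in this part proposes values for $a_s$ and $b_u$. Vertices in cells $(s,u)$ and $(s',u')$ decode \emph{crosswise}: each combines its row symbol with the column symbol of the other. This gives candidates for $z_{s+u'}$ and $z_{s'+u}$. We require the candidates to be equal if the two indices are equal, and adjacent otherwise.

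Because the decoding is crosswise, the checks on any fixed pair of indices $(i,j)$ are spread evenly over the whole grid. A clique that occupies most cells therefore passes most of these checks, for \emph{every} $(i,j)$. The case $i=j$ shows that most ways of decoding $z_i$ give the same answer. The case $i\ne j$ shows that these majority answers are adjacent. We never need to know whether the proposed symbols are close to a codeword.

The graph is a variant of the FGLSS graph~\cite{FGLSS96}, as in~\cite{Lin21,LRSW23}. Passing from the agreement of two independent decodings to a majority value is a familiar step in self-correction~\cite{BLR93}.

\section{Preliminaries}
Graphs are simple, $\omega(G)$ is the size of a largest clique in $G$, and logarithms are to base~$2$. We assume $n,k\ge2$. An algorithm is \emph{FPT} if it runs in time $f(k)\cdot n^{O(1)}$ for a computable $f$. A graph is \emph{$K$-partite} if it comes with a partition into $K$ independent sets.

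\begin{definition}[Gap \kclique{}]
An instance of $\gamma(k)$-gap \kclique{} is a graph $G$ and an integer $k$ with $\gamma(k)>1$. The task is to accept if $\omega(G)\ge k$ and to reject if $\omega(G)\le k/\gamma(k)$.
\end{definition}

Our hard instances with parameter $K$ are $K$-partite, and isolated vertices can be added to make the parts equal in size. So the results also hold for the partite formulation used in~\cite{LRSW23}.

\begin{hypothesis}[ETH~\cite{IP01}]
Satisfiability of 3CNF formulas on $n$ variables cannot be decided in time $2^{o(n)}$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:clique}
There is no computable $f$ for which \kclique{} can be decided in time $f(k)\cdot n^{o(k)}$.
\end{hypothesis}

The following classical fact about the exact problem is the only result that we use without proof.

\begin{lemma}[\cite{CHKX06}]\label{lem:eth}
ETH implies Hypothesis~\ref{hyp:clique}.
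\end{lemma}

\section{Addressing Codes}
Here is all that the reduction requires of a code.

\begin{definition}[Addressing code]\label{def:code}
Let $\Sigma_1,\Sigma_2$ be finite sets. An \emph{addressing code} consists of encoders $A_s,B_u:\Sigma_1^{\Z_k}\to\Sigma_2$ and decoders $D_{s,u}:\Sigma_2\times\Sigma_2\to\Sigma_1$, for $s,u\in\Z_k$, such that
\begin{equation}\label{eq:decode}
D_{s,u}\bigl(A_s(z),B_u(z)\bigr)=z_{s+u}\qquad\text{for all } z\in\Sigma_1^{\Z_k}\text{ and } s,u\in\Z_k.
\end{equation}
\end{definition}

The notion is known under other names. It is a simultaneous-messages protocol for the generalized addressing function~\cite{BGKL03} with large entries, and a special kind of two-server private information retrieval~\cite{CGKS98}.

\medskip\noindent\textbf{Example.} Let $k=3$, and cut each bit string $z_i$ into three equal pieces $z_i[0],z_i[1],z_i[2]$. Let $B_u$ list piece $u$ of all three strings. Let $A_s$ list $z_{s+u}[w]\oplus z_{s+w}[u]$ for the three pairs $\{u,w\}\subseteq\Z_3$. Then $B_u$ contains piece $u$ of $z_{s+u}$, and it unmasks the other two pieces in $A_s$. Each symbol is as long as a single $z_i$. Section~\ref{sec:construction} extends this example to every $k$.

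\section{Reduction from \kclique{} to Gap \kclique{} via Addressing Codes}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Given the decoder tables of an addressing code and a graph $G=(V,E)$ with $V\subseteq\Sigma_1$, one can construct in polynomial time a $k^2$-partite graph $G'$ with $k^2|\Sigma_2|^2$ vertices such that:
\begin{itemize}
\item (Completeness) If $\omega(G)\ge k$, then $\omega(G')=k^2$.
\item (Soundness) If $\omega(G')\ge\frac56k^2$, then $\omega(G)\ge k$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Vertices of $G'$.} The vertices are all tuples $(s,u,a,b)\in\Z_k^2\times\Sigma_2^2$. We say that such a vertex lies in \emph{row} $s$, \emph{column} $u$ and \emph{cell} $(s,u)$.

\medskip\noindent\textbf{Edges of $G'$.} Distinct vertices $(s,u,a,b)$ and $(s',u',a',b')$ are adjacent when both of the following conditions hold.
\begin{itemize}
\item[(E1)] If $s=s'$ then $a=a'$, and if $u=u'$ then $b=b'$.
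\item[(E2)] The values $D_{s,u'}(a,b')$ and $D_{s',u}(a',b)$ are equal if $s+u'=s'+u$, and are adjacent vertices of $G$ otherwise.
\end{itemize}
By (E1), each of the $k^2$ cells is an independent set.

\medskip\noindent\textbf{Completeness.} Let $z=(z_i)_{i\in\Z_k}$ list a $k$-clique of $G$, and take the $k^2$ vertices $(s,u,A_s(z),B_u(z))$. Any two of them satisfy (E1). They also satisfy (E2), since by~\eqref{eq:decode} the two values are $z_{s+u'}$ and $z_{s'+u}$.

\medskip\noindent\textbf{Soundness.} Let $C$ be a clique of $G'$ with $|C|\ge\frac56k^2$, so that $C$ occupies at least $\frac56$ of the cells. By (E1), the members of $C$ in row $s$ share their third entry, which we call $a_s$. The members in column $u$ share their fourth entry, which we call $b_u$. In rows and columns that $C$ misses, choose $a_s$ and $b_u$ arbitrarily. Define the \emph{vote of row $s$ on index $i$} to be
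\[
v_i(s):=D_{s,\,i-s}(a_s,b_{i-s}).
\]

Fix $i,j\in\Z_k$, possibly equal, and draw $s,s'\in\Z_k$ uniformly and independently. Each of the two cells
\[
(s,\,j-s')\qquad\text{and}\qquad(s',\,i-s)
\]
is uniform in $\Z_k^2$, so $C$ occupies both with probability at least $\frac23$. Suppose that it does. If the cells differ, apply (E2) to their occupants: the two sums in (E2) are $i$ and $j$, and the two values are $v_i(s)$ and $v_j(s')$. If the cells coincide, then $s=s'$ and $i=j$, and the two votes are trivially equal. Hence
\begin{align}
\Pr_{s,s'}\bigl[v_i(s)=v_i(s')\bigr]&\ge\tfrac23\qquad\text{for all } i,\label{eq:equal}\\
\Pr_{s,s'}\bigl[\{v_i(s),v_j(s')\}\in E\bigr]&\ge\tfrac23\qquad\text{for all } i\ne j.\label{eq:adjacent}
\end{align}

Fixing the best $s'$ in~\eqref{eq:equal} gives a value $z_i$ with $\Pr_s[v_i(s)=z_i]\ge\frac23$. Now let $i\ne j$. By independence, the event that $v_i(s)=z_i$ and $v_j(s')=z_j$ has probability at least $\frac49$. Since $\frac49+\frac23>1$, it intersects the event in~\eqref{eq:adjacent}, and so $\{z_i,z_j\}\in E$. Thus the $z_i$ are pairwise adjacent, in particular distinct, and they form a $k$-clique of $G$.
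\end{proof}

\section{Construction of Addressing Codes}\label{sec:construction}
The code is the caching scheme of Maddah-Ali and Niesen~\cite{MN14} with $k$ users and $k$ files. In their language, $B_u$ is the cache of user $u$, and $A_s$ is the broadcast sent when every user $u$ requests file $s+u$. We include the proof.

\begin{theorem}\label{thm:code}
For all $n,k\ge2$ there is an addressing code with $n\le|\Sigma_1|\le2^{2^k}n$ and $|\Sigma_2|=|\Sigma_1|^{\lfloor\sqrt k\rfloor}$. Its decoder tables can be computed in time $(k|\Sigma_2|)^{O(1)}$.
\end{theorem}

\begin{proof}
Let $t=\lfloor\sqrt k\rfloor$ and $L=\binom kt$. A \emph{piece} is a string of $\lceil(\log n)/L\rceil$ bits. An element $x\in\Sigma_1$ consists of $L$ pieces $x[R]$, one for each $t$-element set $R\subseteq\Z_k$. Thus $n\le|\Sigma_1|\le2^Ln\le 2^{2^k}n$.

\medskip\noindent\textbf{Encoding.} Define
\begin{align*}
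B_u(z)&:=\bigl(\,z_i[R]\ :\ i\in\Z_k,\ |R|=t,\ u\in R\,\bigr),\\
A_s(z)&:=\Bigl(\,\bigoplus_{w\in T}z_{s+w}[T\setminus\{w\}]\ :\ T\subseteq\Z_k,\ |T|=t+1\Bigr).
\end{align*}
The first list has $k\binom{k-1}{t-1}=tL$ pieces. The second has $\binom k{t+1}=\frac{k-t}{t+1}L$ pieces, which is at most $tL$ because $k\le t^2+2t$. After padding with zeros, both lists lie in $\Sigma_2:=\Sigma_1^t$.

\medskip\noindent\textbf{Decoding.} We recover each piece $z_{s+u}[R]$. If $u\in R$, it is listed in $B_u(z)$. Otherwise it is the term $w=u$ of the sum that $A_s(z)$ lists for $T=R\cup\{u\}$. Every other term of this sum has $u\in T\setminus\{w\}$, so it is listed in $B_u(z)$ and can be cancelled. In both cases the desired piece is the exclusive-or of the entries at certain positions of the two lists, and these positions depend only on $s,u,R$. Applying the same rule to arbitrary pairs in $\Sigma_2\times\Sigma_2$ defines $D_{s,u}$ and gives the time bound.
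\end{proof}

\section{Applications}
\subsection{Lower Bounds for Gap \kclique{}}
By Lemma~\ref{lem:eth}, the next two theorems imply Theorems~\ref{thm:intro-A} and~\ref{thm:intro-B}.

\begin{theorem}\label{thm:main}
Under Hypothesis~\ref{hyp:clique}, there is no computable $f$ for which $\frac65$-gap \kclique{} can be solved in time $f(k)\cdot n^{o(k^{1/4})}$.
\end{theorem}

\begin{theorem}\label{thm:amplified}
Under Hypothesis~\ref{hyp:clique}, the lower bound of Theorem~\ref{thm:main} holds for every constant gap $\gamma>1$, and $(k/\log^5k)$-gap \kclique{} has no FPT algorithm.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,k)$ be an instance of \kclique{} with $n$ vertices. Take the code of Theorem~\ref{thm:code}, name the vertices by distinct elements of $\Sigma_1$, and apply Theorem~\ref{thm:reduction}. For a computable $h$, this takes time $h(k)\cdot n^{O(\sqrt k)}$ and gives an equivalent $\frac65$-gap instance $G'$ with parameter $k^2$ and at most $h(k)\cdot n^{2\sqrt k}$ vertices. An algorithm as in the statement would solve this instance in time
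\[
f(k^2)\cdot\bigl(h(k)\cdot n^{2\sqrt k}\bigr)^{o(\sqrt k)}\le f'(k)\cdot n^{o(k)}
\]
for a computable $f'$. This contradicts Hypothesis~\ref{hyp:clique}.
\end{proof}

The main theorem of~\cite{LRSW23} is now proved. For larger gaps we use the standard graph product along a disperser~\cite{BS92,Zuc96}, as do~\cite{CCK17,LRSW23}.

\begin{lemma}\label{lem:amplify}
Let $K,g\ge2$ be integers and let $\ell=4\lceil\log(6g)\rceil$. From a $K$-partite graph $H$ with $N$ vertices one can construct a $gK$-partite graph $H'$, in time $h'(K,g)\cdot N^{O(\ell)}$ for a computable $h'$, such that:
\begin{itemize}
\item If $\omega(H)=K$, then $\omega(H')=gK$.
\item If $\omega(H)\le\frac56K$, then $\omega(H')<K$.
\end{itemize}
\end{lemma}

\begin{proof}
Form sets $I_1,\dots,I_{gK}\subseteq\{1,\dots,K\}$ independently, each from $\ell$ independent uniform samples. Since $(5/6)^4<1/2$, the probability that some $K$ of them lie in a common set of size at most $\frac56K$ is at most
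\[
2^K\binom{gK}{K}\Bigl(\frac56\Bigr)^{\ell K}\le\Bigl(2\cdot eg\cdot\frac1{6g}\Bigr)^K<1.
\]
So there is a choice in which any $K$ of the sets cover more than $\frac56K$ elements. We find one by exhaustive search.

Part $p$ of $H'$ consists of the pairs $(p,X)$, where $X$ is a clique of $H$ that meets exactly the parts indexed by $I_p$. Join $(p,X)$ and $(p',X')$ if $p\ne p'$ and $X\cup X'$ is a clique of $H$. The restrictions of a $K$-clique of $H$ form a $gK$-clique of $H'$. Conversely, the union of the sets $X$ in a $K$-clique of $H'$ is a clique of $H$ that meets more than $\frac56K$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplified}]
Apply Lemma~\ref{lem:amplify} with $K=k^2$ to the graph $G'$ from the proof of Theorem~\ref{thm:main}. The result has clique number $m:=gk^2$ if $\omega(G)\ge k$, and clique number less than $k^2$ otherwise. Its size and construction time are $n^{O(\sqrt k\log g)}$ times a computable function of $k$ and $g$.

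For a constant gap $\gamma$, take $g=\lceil\gamma\rceil$, so that $k^2\le m/\gamma$. A gap algorithm with exponent $o(m^{1/4})=o(\sqrt k)$ would again decide \kclique{} in time $f'(k)\cdot n^{o(k)}$.

For the second statement, take $g=2^{\lceil k^{2/5}\rceil}$, so that $k^2\le\log^5m$. For all but finitely many $k$ we have $m>\log^5m$, and then the result is an instance with parameter $m$ and gap $m/\log^5m$. The remaining $k$ are handled by exhaustive search in polynomial time. An FPT gap algorithm would therefore decide \kclique{} in time $f'(k)\cdot n^{O(k^{9/10})}$. Both conclusions contradict Hypothesis~\ref{hyp:clique}.
\end{proof}

\subsection{Relation to Previous Proofs}

\noindent\textbf{The Hadamard code.} The same vote proves $\mathsf{W[1]}$-hardness for a constant gap, the result of~\cite{Lin21}. In Section~\ref{sec:reduction}, replace $\Z_k$ by the group $\mathbb F_2^k$, index the message by the unit vectors $e_1,\dots,e_k$, and impose (E2) only when $s+u'$ and $s'+u$ are both unit vectors. Take $\Sigma_1=\Sigma_2=\{0,1\}^{\lceil\log n\rceil}$ and
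\[
A_s(z)=B_s(z)=\bigoplus_{i\,:\,s_i=1}z_{e_i},\qquad D_{s,u}(a,b)=a\oplus b.
\]
Then~\eqref{eq:decode} holds whenever $s+u$ is a unit vector, and the proof of Theorem~\ref{thm:reduction} goes through with $4^k$ cells in place of $k^2$. The result is an FPT reduction with gap $\frac65$ and $O(4^kn^2)$ vertices, which uses neither a linearity test nor a Sidon set.

\medskip\noindent\textbf{Interpolation.} For integers $b\ge2$ and $K>b^4$, the reduction of~\cite{Lae26} separates clique number $K$ from clique number at most $b^4$, using labels that are shorter than the encoded clique by a factor $\Omega(b)$. Setting $K=2b^4$ gives the exponent $K^{1/4}$, although that consequence is not stated there. Interpolation has an advantage when the gap is very large: it works for cliques that meet an arbitrarily small fraction of the parts, whereas our vote needs most of them. This is how~\cite{Lae26} reaches every ratio $o(k)$, which Theorem~\ref{thm:amplified} does not. The lower bounds of~\cite{LRSW23} do not need this extra strength.

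\end{document}
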